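\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\M}{\mathcal M}
\newcommand{\Pm}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{trace}}
\renewcommand{\phi}{\varphi}

\title[Maximum Principle without Hessian Bounds]{A Strong Maximum Principle without Hessian Bounds for Quasi-Linear Elliptic Equations and $C^0$ Spacelike Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The strong maximum principle of Andersson, Galloway and Howard for quasi-linear elliptic equations is shown to hold without its one-sided Hessian bound, and a version for viscosity solutions is proved. The coefficients need only be continuous in $x$, and the permissible moduli of continuity in $(u,Du)$ are determined exactly. As an application, the geometric maximum principle is proved for $C^0$ spacelike hypersurfaces whose mean curvature inequalities hold only in the viscosity sense, with no bounds on second fundamental forms or unit normals.
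\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The strong maximum principle says that a sub-solution of an elliptic equation cannot touch a super-solution from below unless the two coincide. For $C^2$ functions it is due to Hopf~\cite{Hopf} in the linear case and to Alexandrov~\cite{Alex} in the nonlinear case. Distance functions and Busemann functions are usually not $C^2$, and Calabi~\cite{Calabi} extended the linear theorem to inequalities that hold in the sense of support functions.

Andersson, Galloway and Howard~\cite[Theorem~2.4]{AGH} carried Calabi's theorem over to uniformly elliptic quasi-linear operators. They needed an extra hypothesis, which goes back to Eschenburg~\cite{Esch}: the Hessians of the support functions of the sub-solution must be uniformly bounded below. The reason is that these Hessians appear in the lower order coefficients of the linearized operator. The hypothesis has stayed in later geometric work, such as \cite{GalNull,GV}. The closest result for viscosity solutions, by Li, Nguyen and Wang~\cite{LNW}, likewise asks that one of the two functions be $C^{1,1}$.

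Our main result, Theorem~\ref{thm:max}, shows that no Hessian bound is needed. It also dispenses with the uniform ellipticity and the convexity of the fibers assumed in~\cite{AGH}. It applies to semi-continuous viscosity sub- and super-solutions under a first order condition at the points of contact. For operators defined and $C^1$ for all values of the gradient, it is enough that some Lipschitz function lie between the two. Finally, Lipschitz dependence of the coefficients on $(u,Du)$ is relaxed to an integral condition, which Proposition~\ref{prop:sharp} shows to be necessary.

The main geometric consequence is Theorem~\ref{thm:lor}. It removes both technical hypotheses from the Lorentzian maximum principle \cite[Theorem~3.6]{AGH}, namely the bound on the second fundamental forms and the compactness of the set of unit normals. It does not even require that support hypersurfaces exist. In particular a $C^0$ spacelike hypersurface of constant mean curvature in the viscosity sense is smooth and spacelike (Corollary~\ref{cor:reg}). A Riemannian version is Theorem~\ref{thm:riem}.

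\section{The Analytic Maximum Principle}

We write $B(x,\rho)$ for an open ball in $\R^n$, set $B:=B(0,1)$, and use the Hilbert--Schmidt norm $|X|$ on matrices. Let $U\subseteq\R^n\times\R\times\R^n$ be open, with coordinates $(x,r,p)$. A function $u$ is {\bf admissible} at $x$ if it is differentiable there and $(x,u(x),Du(x))\in U$. An {\bf elliptic operator} on $U$ is an expression
$$
\M[u]=\tr\bigl(a(x,u,Du)D^2u\bigr)+b(x,u,Du),
$$
where $a$ and $b$ are continuous on $U$ and $a$ is symmetric and positive definite at each point.

A {\bf modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. By concavity $\omega(t)/t$ is nonincreasing, so $\omega(Ct)\le C\omega(t)$ for $C\ge1$.

\begin{definition}\label{def:osgood}
The elliptic operator $\M$ {\bf has moduli} $(\omega_0,\omega_1)$ if on each compact subset of $U$, for some constant $C$,
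\begin{multline}\label{eq:mod}
|a(x,r,p)-a(x,r',p')|+|b(x,r,p)-b(x,r',p')|\\
\le C\bigl(\omega_0(|r-r'|)+\omega_1(|p-p'|)\bigr).
\end{multline}
It is an {\bf Osgood operator} if it has moduli for which
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dt}{\omega_1(t)+\sqrt{t\,\omega_0(t)}}=\infty .
\end{equation}
\end{definition}

Coefficients that are locally Lipschitz in $(r,p)$ satisfy this, so every operator covered by \cite[Theorem~2.4]{AGH} is an Osgood operator. One may also take $\omega_1(t)=t\log(1/t)$ and $\omega_0(t)=t\log^2(1/t)$ for small $t$. We will write the integrand in \eqref{eq:osgood} as $1/(t\kappa(t))$, where
$$
\kappa(t):=\frac{\omega_1(t)}{t}+\sqrt{\frac{\omega_0(t)}{t}}
$$
is positive and nonincreasing.

An {\bf upper} ({\bf lower}) {\bf support function} for $u$ at $x$ is a $C^2$ function $\phi$ with $\phi(x)=u(x)$ and $\phi\ge u$ ($\phi\le u$) near $x$.

\begin{definition}\label{def:weak}
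Let $u$ be lower semi-continuous on the open set $\Omega\subseteq\R^n$ and let $H_0$ be a constant.
\begin{enumerate}
\item $\M[u]\le H_0$ {\bf in the sense of support functions} if for every $x\in\Omega$ and $\e>0$ there is an upper support function $\phi$ for $u$ at $x$, admissible at $x$, with $\M[\phi](x)\le H_0+\e$.
\item $\M[u]\le H_0$ {\bf in the viscosity sense} if $\M[\phi](x)\le H_0$ whenever $\phi$ is a lower support function for $u$ at $x$ that is admissible at $x$.
\end{enumerate}
For upper semi-continuous $u$, the two meanings of $\M[u]\ge H_0$ are obtained by exchanging ``upper'' with ``lower'', reversing the inequalities, and replacing $\e$ by $-\e$.
\end{definition}

Condition (1) implies (2), since an upper and a lower support function at the same point have equal gradients and ordered Hessians there. Condition (2) says nothing about test functions that are not admissible.

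\begin{definition}\label{def:flat}
Let $u_1\le u_0$. A {\bf contact point} is a point $x_0$ with $u_1(x_0)=u_0(x_0)$. It is {\bf flat} if there is an affine function $\ell$, admissible at $x_0$ and with $\ell(x_0)=u_0(x_0)$, such that
$$
\liminf_{\rho\to0}\ \frac1\rho\sup_{B(x_0,\rho)}\max\{u_1-\ell,\ \ell-u_0\}=0 .
$$
\end{definition}

A contact point is flat, for example, if one of the two functions is admissible there.

\begin{thm}[Maximum Principle]\label{thm:max}
Let $\M$ be an Osgood operator on $U$ and let $\Omega\subseteq\R^n$ be open and connected. Let $u_0:\Omega\to\R$ be lower semi-continuous and $u_1:\Omega\to\R$ upper semi-continuous, with $u_1\le u_0$ and at least one contact point. Suppose that $\M[u_0]\le H_0$ and $\M[u_1]\ge H_0$ in the viscosity sense, and that one of the following holds.
\begin{enumerate}
\item[(a)] The two inequalities hold in the sense of support functions.
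\item[(b)] Near each contact point $x_0$ some Lipschitz function lies between $u_1$ and $u_0$, and $p\mapsto a(x_0,u_0(x_0),p)$ is defined and $C^1$ on all of $\R^n$.
\item[(c)] Each contact point is flat.
\end{enumerate}
Then $u_0\equiv u_1$. This function is everywhere admissible, belongs to $W^{2,s}_{\rm loc}(\Omega)$ for all $s<\infty$, and solves $\M[u]=H_0$ almost everywhere. If $a$ and $b$ are locally $C^{k,\alpha}$, with $k\ge0$ and $0<\alpha<1$, it is locally $C^{k+2,\alpha}$.
\end{thm}

Case (a) is the theorem of~\cite{AGH} without the Hessian bound. The $C^{1,1}$ regularity obtained there comes from that bound and is false without it (Example~\ref{ex:c11}). Condition (c) is necessary for the conclusion as well as sufficient, and it is not automatic even for polynomial coefficients (Example~\ref{ex:vertical}). The hypothesis on the moduli is also exact.

\begin{prop}\label{prop:sharp}
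If the integral in \eqref{eq:osgood} is finite, there is an elliptic operator $\M$ with moduli $(\omega_0,\omega_1)$ such that $\M[u]=0$ has two distinct $C^2$ solutions $u_1\le u_0$ on $\R^n$ with a contact point.
\end{prop}

\begin{remark}
For fully nonlinear equations with continuous dependence on $x$, strong comparison was proved by Caffarelli, Li and Nirenberg~\cite{CLN} when one function is $C^2$, and in~\cite{LNW} when one is $C^{1,1}$. For quasi-linear equations, case (c) lowers this to differentiability at the contact points. Pairs of non-smooth functions were treated by Trudinger~\cite{Tru} (Lipschitz solutions of uniformly elliptic equations), by Ishii and Yoshimura and by Giga and Ohnuma (semi-continuous solutions of uniformly elliptic equations; see the account in~\cite{OS}), and by Ohnuma and Sakaguchi~\cite{OS} (the Euclidean equation of Lipschitz prescribed mean curvature). As far as we know, none of these results on non-smooth pairs allows leading coefficients that depend on $(u,Du)$ and are merely continuous in $x$. In the other direction, we do not treat fully nonlinear equations, and \cite{OS} needs no condition such as (b) for its particular equation.

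When a single nonnegative super-solution is compared with zero, conditions like \eqref{eq:osgood} are well known. See V\'azquez~\cite{Vaz} for the zero order term, \cite{Julin,LOT} for the gradient term, and Sirakov and Souplet~\cite{SS} and Aguiar~\cite{Aguiar} for unbounded coefficients. The propagation argument in Proposition~\ref{prop:local} belongs to that circle of results.
\end{remark}

\subsection{Outline of the Proof}
Instead of linearizing between $u_0$ and $u_1$, we insert an exact solution $v$ between them and compare each with $v$. Auxiliary exact solutions were used for this purpose by Galloway~\cite{GalSplit} and in~\cite{OS}, where the existence theory for the mean curvature equation supplies smooth ones. Here the operator may be known only near one point $(x_0,r_0,p_0)$, and its solutions need not be $C^2$.

Near a flat contact point a rescaling makes $\M$ close to the Laplacian on functions with small gradient, in the spirit of Savin's small perturbation theory~\cite{Savin}. We then construct $v$ by treating $u_0$ and $u_1$ as obstacles. The penalty term is a variant of the bounded penalty of Lewy and Stampacchia~\cite{LS}. It contains a small multiple of $|D^2v|$, which makes it strong enough to keep $v$ between obstacles that are only semi-continuous, yet weak enough to be absorbed in the Calder\'on--Zygmund inequality.

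The Hessian of $v$ is only in $L^{2n}$. Hopf's barrier, with a correction term, still spreads positivity of $u_0-v$ from a ball to a larger one, provided the radius is small compared with the local average of $|D^2v|$. We apply this along a segment ending at the contact point, chosen so that a maximal function of $D^2v$ is integrable on it. Condition \eqref{eq:osgood} forces the chain of balls to reach the end.

\subsection{Reduction to a Standard Setup}
Replacing $b$ by $b-H_0$, we take $H_0=0$. Call a contact point {\bf regular} if, in a neighborhood of it, $u_0=u_1$ is an admissible function of class $W^{2,2n}\subset C^1$ that solves $\M[u]=0$ almost everywhere. Our task is to show that all contact points are regular. The positive constants $\theta$ and $\eta$ below depend only on $n$. They are fixed in \S\ref{sec:lemmata}.

\begin{definition}\label{def:setup}
Let $Q:=\ol B\times[-1,1]\times\ol B$. The data $\M,u_0,u_1$ are in the {\bf standard setup} if the following hold.
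\begin{enumerate}
\item $\M$ is an Osgood operator on a neighborhood of $Q$. On $Q$ we have $|a-I|\le\theta$ and $|b|\le\eta$, and \eqref{eq:mod} holds with $C=1$.
\item $\M[u_0]\le0\le\M[u_1]$ in the viscosity sense on a neighborhood of $\ol B$.
\item On $\ol B$ we have $u_1\le u_0$, $u_1\le\eta$ and $u_0\ge-\eta$. Also $u_0(0)=u_1(0)$.
\end{enumerate}
\end{definition}

This is preserved by the symmetry that replaces $(u_0,u_1)$ by $(-u_1,-u_0)$ and the coefficients by $a(x,-r,-p)$ and $-b(x,-r,-p)$. We state the reduction for sequences, since it will be applied to blow-ups.

\begin{lemma}\label{lem:reduce}
Let $\M_k$ be Osgood operators on a fixed neighborhood of $(0,0,p_0)$ whose coefficients converge uniformly to those of an elliptic operator $\M_\infty$. Let $u_1^k\le u_0^k$ be defined on a fixed neighborhood of $0$, vanish at $0$, and satisfy $\M_k[u_0^k]\le0\le\M_k[u_1^k]$ in the viscosity sense. Suppose that, with $\ell(x)=p_0\cdot x$,
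\begin{equation}\label{eq:flatseq}
\liminf_{\rho\to0}\ \limsup_{k\to\infty}\ \frac1\rho\sup_{B(0,\rho)}\max\{u_1^k-\ell,\ \ell-u_0^k\}=0 .
\end{equation}
Then for all large $k$ a linear change of the variables $(x,r)$ puts $\M_k,u_0^k,u_1^k$ in the standard setup.
\end{lemma}

\begin{proof}
Let $S:=a_\infty(0,0,p_0)^{1/2}$. For $\delta,\rho>0$ put $\tilde u(x):=(u-\ell)(\rho Sx)/(\delta\rho)$. The inequalities for $u_i^k$ become the same inequalities for $\tilde u_i^k$, with coefficients $S^{-1}a_kS^{-1}$ and $\rho b_k/\delta$ evaluated at
$$
\bigl(\rho Sx,\ \ell(\rho Sx)+\delta\rho r,\ p_0+\delta S^{-1}p\bigr).
$$
Fix $\delta$ so that, for all small $\rho$ and all $(x,r,p)\in Q$, these points lie in a fixed compact neighborhood of $(0,0,p_0)$ on which $|S^{-1}a_\infty S^{-1}-I|\le\theta/2$. By \eqref{eq:flatseq} there are arbitrarily small $\rho$ such that $\tilde u_1^k\le\eta$ and $\tilde u_0^k\ge-\eta$ on $\ol B$ for all large $k$. Choose one for which also $\rho|b_\infty|/\delta\le\eta/2$ on that neighborhood. The bounds on the coefficients then hold for large $k$. For each such $k$, multiplying $\omega_0$ and $\omega_1$ by a constant gives \eqref{eq:mod} with $C=1$ and preserves \eqref{eq:osgood}.
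\end{proof}

\subsection{Some Existence and Growth Lemmata}\label{sec:lemmata}
Let $W:=W^{2,2n}(B)\cap W_0^{1,2n}(B)$. It embeds compactly in $C^1(\ol B)$, and we give it the norm
$$
\|z\|_W:=\|z\|_{W^{2,2n}(B)}+\sup_B(|z|+|Dz|).
$$
Put $\Pm[z]:=\Delta z-\theta|D^2z|$. This operator is concave and super-additive, and
\begin{equation}\label{eq:pucci}
\tr(aD^2z)\ge\Pm[z]\qquad\text{whenever }|a-I|\le\theta .
\end{equation}
The first lemma is the standard perturbation of the linear theory.

\begin{lemma}\label{lem:linear}
There are $\theta\in(0,1/2]$ and $C_0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item If $z\in W$ and $|\Delta z|\le3\theta|D^2z|+f$ a.e., then $\|z\|_W\le C_0\|f\|_{L^{2n}}$.
\item If $G(x,X)$ is measurable in $x$ and $3\theta$-Lipschitz in $X$, and $G(\cdot,0)\in L^{2n}(B)$, then $\Delta z=G(x,D^2z)$ has a unique solution $z\in W$.
\item If $f\in C^\infty(\ol B)$, the solution $z\in W$ of $\Pm[z]=f$ is in $C^2(\ol B)$.
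\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Delta:W\to L^{2n}(B)$ is an isomorphism, and $T:=D^2\Delta^{-1}$ is bounded on both $L^{2n}(B)$ and $C^{0,1/2}(\ol B)$ \cite[Theorems~9.15 and~6.14]{GT}. Choose $\theta\le1/2$ so that $3\theta\|T\|\le1/2$ for both operator norms. Then (1) follows by absorption, and (2) holds because $X\mapsto T(G(\cdot,X))$ is a contraction of $L^{2n}$. In (3), the iterates $X_0=0$, $X_{j+1}=T(\theta|X_j|+f)$ are bounded in $C^{0,1/2}(\ol B)$, so their limit $D^2z$ is in that space.
\end{proof}

Fix a smooth $\chi:\ol B\to[0,1]$ with $\chi=0$ on $B(0,1/2)$ and $\chi=1$ on $\partial B$. Set
$$
C_\chi:=\sup(|D\chi|+|\Delta\chi|+|D^2\chi|),\qquad \Lambda:=(4+C_\chi)\eta,
$$
and fix $\eta$ so small that $\Lambda\le1/4$ and $C_0|B|^{1/2n}(\Lambda+\eta)\le1/2$.

\begin{lemma}[Insertion of a solution]\label{lem:insert}
In the standard setup there is $v\in W$ with $\|v\|_W\le1/2$ such that, in $B(0,1/2)$, $u_1\le v\le u_0$ everywhere and $\M[v]=0$ almost everywhere.
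\end{lemma}

\begin{proof}
The obstacles $\psi_0:=u_0+\eta\chi$ and $\psi_1:=u_1-\eta\chi$ satisfy $\psi_1\le\psi_0$ on $\ol B$ and $\psi_1\le0\le\psi_0$ on $\partial B$. By semi-continuity
$$
E_k^+:=\{(x,r):r\ge\psi_0(x)+1/k\},\qquad E_k^-:=\{(x,r):r\le\psi_1(x)-1/k\}
$$
are disjoint closed subsets of $\ol B\times\R$. Choose a continuous $\sigma_k:\ol B\times\R\to[-1,1]$ that equals $\pm1$ on a neighborhood of $E_k^\pm$, is positive only within distance $1/k$ of $E_k^+$, and is negative only within distance $1/k$ of $E_k^-$.

\emph{Step 1. There is $v_k\in W$ with $\|v_k\|_W\le1/2$ and}
\begin{equation}\label{eq:penal}
\M[v_k]=\sigma_k(x,v_k)\bigl(2\theta|D^2v_k|+\Lambda\bigr)\quad\text{a.e. in }B.
\end{equation}
For $y$ in the closed convex set $\{y\in C^1(\ol B):|y|+|Dy|\le1\}$ let
$$
G_y(x,X):=\tr\bigl((I-a(x,y,Dy))X\bigr)-b(x,y,Dy)+\sigma_k(x,y)(2\theta|X|+\Lambda).
$$
This is $3\theta$-Lipschitz in $X$, and $|G_y(x,0)|\le\Lambda+\eta$. By Lemma~\ref{lem:linear} the equation $\Delta z=G_y(x,D^2z)$ has a unique solution $z_y\in W$, and $\|z_y\|_W\le1/2$. If $y'\to y$ in $C^1$, then
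$$
|\Delta(z_{y'}-z_y)|\le3\theta|D^2(z_{y'}-z_y)|+o(1)(1+|D^2z_y|),
$$
so $z_{y'}\to z_y$ in $W$. Thus $y\mapsto z_y$ is a continuous compact self-map of the convex set, and Schauder's fixed point theorem gives $v_k$.

\emph{Step 2. We have $\psi_1-1/k\le v_k\le\psi_0+1/k$.} By symmetry it is enough to prove the second inequality. If it fails, the upper semi-continuous function $v_k-\psi_0$ has a maximum greater than $1/k$, necessarily at an interior point $x_*$. Near $x_*$ we have $\sigma_k(x,v_k)=1$, and so \eqref{eq:penal} gives
$$
\Delta v_k+\theta|D^2v_k|+\eta\ge2\theta|D^2v_k|+\Lambda,\quad\text{that is,}\quad \Pm[v_k]\ge(3+C_\chi)\eta .
$$
Let $z:=v_k-\eta\chi-\e|x-x_*|^2$ with $\e>0$ small. Near $x_*$ we have $\Pm[z]\ge2\eta$ a.e.\ and $|Dz|\le1$, and $u_0-z$ has a strict minimum at $x_*$. Since $\Pm$ is concave, the mollifications $z_j$ of $z$ satisfy the same two inequalities near $x_*$. The functions $u_0-z_j$ have local minima at points $x_j\to x_*$, with $u_0(x_j)\to u_0(x_*)\in[-\eta,1/2]$. Hence $(x_j,u_0(x_j),Dz_j(x_j))\in Q$ for large $j$. With $a,b$ evaluated at this point, the viscosity inequality and \eqref{eq:pucci} give the contradiction
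$$
0\ge\tr(aD^2z_j(x_j))+b\ge\Pm[z_j](x_j)-\eta\ge\eta .
$$

\emph{Step 3. Passage to the limit.} Along a subsequence $v_k\to v$ in $C^1(\ol B)$ and weakly in $W$. Then $\|v\|_W\le1/2$, $\psi_1\le v\le\psi_0$, and $\M[v_k]\to\M[v]$ weakly in $L^{2n}$.

Let $K$ be a compact subset of the open set $\{x\in B:v<\psi_0\}$. The graph of $v$ over $K$ has positive distance from the closed set $\{r\ge\psi_0(x)\}$, which contains every $E_k^+$. So $\sigma_k(x,v_k)\le0$ on $K$ for large $k$. Therefore $\M[v]\le0$ a.e.\ on $\{v<\psi_0\}$.

Since $Dv\in W^{1,2n}$ and $2n>n$, the map $Dv$ is classically differentiable, with derivative $D^2v$, at almost every point. Let $x\in B(0,1/2)$ be such a point with $v(x)=u_0(x)$. The second order Taylor polynomial of $v$ at $x$, minus $\e|\cdot-x|^2$, is a lower support function for $u_0$ that is admissible at $x$. Letting $\e\to0$ gives $\M[v](x)\le0$. Thus $\M[v]\le0$ a.e.\ in $B(0,1/2)$. By symmetry $\M[v]\ge0$ a.e.\ there too.
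\end{proof}

With this $v$, set $w:=u_0-v$, $f:=1+|D^2v|$, and
$$
A(y,\rho):=\biggl(\frac1{|B(y,4\rho)|}\int_{B(y,4\rho)}f^{2n}\biggr)^{1/2n}\ge1 .
$$

\begin{lemma}[Growth]\label{lem:growth}
There are $\gamma,c\in(0,1/4]$, depending only on $n$, with the following property. Call $(y,\rho,m)$ {\bf good} if $\ol B(y,4\rho)\subset B(0,1/2)$, $0<m\le c\rho$, and
\begin{equation}\label{eq:good}
\rho^2A(y,\rho)\bigl(\omega_0(m)+\omega_1(m/\rho)\bigr)\le cm .
\end{equation}
If $(y,\rho,m)$ is good and $w\ge m$ on $\ol B(y,\rho)$, then $w\ge\gamma m$ on $\ol B(y,3\rho)$.
\end{lemma}

\begin{proof}
On $1\le|x|\le4$ let $h(x):=c_1(|x|^{-3n}-4^{-3n})$, with $c_1>0$ so small that $h\le1/2$ and $|Dh|\le1/2$. Up to a positive factor the eigenvalues of $D^2h$ are $3n+1$ (once) and $-1$ ($n-1$ times). As $\theta\le1/2$, we have $(1-\theta)(3n+1)>(1+\theta)(n-1)$, so $\Pm[h]>0$. Let $3\gamma$ be the value of $h$ on $|x|=3$, and choose $c\le1/4$ with $16C_0|B|^{1/2n}c\le\gamma/4$.

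Put $\mu:=\omega_0(m)+\omega_1(m/\rho)$. The mollifications $v_j$ of $v$ converge to $v$ in $W^{2,2n}$ and in $C^1$ on $\ol B(y,4\rho)$, so $\M[v_j]\to0$ in $L^{2n}$ there. Choose smooth $f_j$ on this closed ball with
$$
0\le f_j-|\M[v_j]|-\mu(1+|D^2v_j|)\le1/j .
$$
Then $f_j\to\mu f$ in $L^{2n}$. Lemma~\ref{lem:linear}, rescaled to $B(y,4\rho)$, gives $C^2$ solutions of $\Pm[\zeta_j]=f_j$ with
$$
|\zeta_j|+\rho|D\zeta_j|\le16C_0|B|^{1/2n}\rho^2\mu A(y,\rho)+o(1)\le\gamma m/4+o(1).
$$
Fix $j$ so large that $|\zeta_j|+\rho|D\zeta_j|\le\gamma m/2$ and $|v_j-v|\le\gamma m/2$. On the annulus $\rho\le|x-y|\le4\rho$ define
$$
\phi(x):=v_j(x)+m\,h\Bigl(\frac{x-y}{\rho}\Bigr)+\zeta_j(x).
$$
On both boundary spheres $\phi-u_0\le\gamma m$, because $w\ge m$ on the inner one, while $w\ge0$ and $h=0$ on the outer one.

Suppose $\phi-u_0$ has a positive maximum at an interior point $x_*$. At $x_*$ we have $v\le u_0<\phi$, and hence
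$$
|u_0-v_j|\le m,\qquad |D\phi-Dv_j|\le m/\rho\le1/4 .
$$
So $(x_*,u_0(x_*),D\phi(x_*))\in Q$. Evaluate $a,b$ at this point. The viscosity inequality, \eqref{eq:mod} and \eqref{eq:pucci} give, at $x_*$,
$$
0\ge\tr(aD^2\phi)+b\ge\M[v_j]-\mu(1+|D^2v_j|)+m\rho^{-2}\Pm[h]+f_j>0,
$$
which is impossible. Thus $\phi-u_0\le\gamma m$ on the whole annulus. For $\rho\le|x-y|\le3\rho$ this gives $w\ge3\gamma m-2\gamma m=\gamma m$.
\end{proof}

\subsection{Proof of the Maximum Principle}

\begin{prop}\label{prop:local}
In the standard setup $u_0=v=u_1$ on $B(0,1/2)$. In particular $0$ is a regular contact point.
\end{prop}

\begin{proof}
By symmetry it is enough to show that $w=u_0-v$ vanishes on $B(0,1/2)$. We know that $w\ge0$ there and $w(0)=0$. Suppose the open set $\{x\in B(0,1/2):w>0\}$ is not empty.

\emph{Choice of a segment.} Let $F(x)$ be the supremum of $A(y,\rho)$ over all balls $B(y,4\rho)\subset B$ that contain $x$. By the Hardy--Littlewood theorem $F^{2n}$ is in weak $L^1$, so $F\in L^{3n/2}(B)$. H\"older's inequality gives $\int_BF(x)|x|^{1-n}dx<\infty$. In polar coordinates this says that $F$ is integrable along almost every radius. So we can choose $y_0\in B(0,1/2)$ with $w(y_0)>0$ and
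\begin{equation}\label{eq:segment}
\int_{[0,y_0]}F<\infty .
\end{equation}

\emph{A chain of balls.} We construct good triples $(y_k,\rho_k,m_k)$ with $y_k\in[0,y_0]$, $m_k=\gamma^km_0$, and $w\ge m_k$ on $\ol B(y_k,\rho_k)$. Since $A(y_0,\rho)=O(\rho^{-1/2})$, we may start with any small $\rho_0$ and $m_0=c\rho_0$.

Given the $k$th triple, Lemma~\ref{lem:growth} gives $w\ge m_{k+1}$ on $\ol B(y_k,3\rho_k)$. As $w(0)=0$, this forces $|y_k|>3\rho_k$. Let $y_{k+1}$ be the point of $[0,y_k]$ at distance $\rho_k$ from $y_k$. Then $w\ge m_{k+1}$ on $\ol B(y_{k+1},2\rho_k)$. Put
$$
\rho_{k+1}:=\begin{cases}2\rho_k&\text{if $(y_{k+1},2\rho_k,m_{k+1})$ is good,}\\ \gamma\rho_k&\text{otherwise.}\end{cases}
$$
The new triple is good in the second case also. Indeed $B(y_{k+1},4\gamma\rho_k)\subset B(y_k,4\rho_k)$, so $A(y_{k+1},\gamma\rho_k)\le\gamma^{-1/2}A(y_k,\rho_k)$, and the ratio $m/\rho$ is unchanged. The left side of \eqref{eq:good} is therefore multiplied by at most $\gamma^{3/2}$, and the right side by $\gamma$.

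\emph{The second case occurs often.} Since $\sum\rho_k\le|y_0|$, we have $\rho_k\to0$, so the second case occurs for infinitely many indices $k_1<k_2<\cdots$. From
$$
1\ge\rho_{k_j+1}=\rho_0\,\gamma^j\,2^{k_j+1-j}
$$
we get $k_j+1\le Nj$ for some $N$ independent of $j$.

\emph{The contradiction.} Let $k=k_j$ be large, and write $\rho=2\rho_k$, $m=m_{k+1}$, $A=A(y_{k+1},\rho)$. Then $\ol B(y_{k+1},4\rho)\subset B(0,1/2)$ and $m\le c\rho$, so it is \eqref{eq:good} that fails. Using $\omega_1(m/\rho)\le\omega_1(m)/\rho$ and $A\ge1$, we find
$$
c<\rho^2A\,\frac{\omega_0(m)}m+\rho A\,\frac{\omega_1(m)}m\le\bigl(\rho A\kappa(m)\bigr)^2+\rho A\kappa(m).
$$
Hence $\rho A\kappa(m)\ge c/2$. The segment $[y_{k+1},y_k]$ has length $\rho/2$ and lies in $B(y_{k+1},4\rho)$, where $F\ge A$. With $t_j:=\gamma^{Nj}m_0\le m$, the monotonicity of $\kappa$ gives
$$
\int_{[y_{k+1},y_k]}F\ \ge\ \frac{c}{4\kappa(t_j)}\ \ge\ \frac{c}{4N\log(1/\gamma)}\int_{t_{j+1}}^{t_j}\frac{dt}{t\kappa(t)} .
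$$
These segments do not overlap. Summing over large $j$, we see that \eqref{eq:segment} contradicts \eqref{eq:osgood}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max} in cases {\rm(a)} and {\rm(c)}]
Suppose first that every contact point is regular. The contact set is then open, and it is closed because $u_0-u_1$ is nonnegative and lower semi-continuous. So $u_0\equiv u_1=:u$. The function $u\in W^{2,2n}_{\rm loc}$ solves a linear elliptic equation whose coefficients $a(x,u(x),Du(x))$ and right side are continuous. Hence $u\in W^{2,s}_{\rm loc}$ for all $s<\infty$ \cite[Lemma~9.16]{GT}. If $a$ and $b$ are $C^{k,\alpha}$, the data of this linear equation are H\"older continuous, so $u\in C^2$ \cite[Theorem~9.19]{GT}. The data are then $C^{0,\alpha}$, and repeated use of the same theorem gives $u\in C^{k+2,\alpha}_{\rm loc}$.

A flat contact point is regular: translate it to the origin and apply Lemma~\ref{lem:reduce}, with a constant sequence, and Proposition~\ref{prop:local}. This proves (c).

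In case (a), at a contact point there are admissible support functions with $\phi_1\le u_1\le u_0\le\phi_0$ nearby and equality at the point. They have the same gradient there, so the point is flat.
\end{proof}

For case (b), and again in \S\ref{sec:geo}, we use the following consequence of case (c).

\begin{lemma}\label{lem:compare}
Let $\M$ be an Osgood operator whose domain and coefficients do not depend on $(x,r)$. Let $D$ be a ball and $V\in C^2(D)\cap C(\ol D)$ an admissible solution of $\M[V]=0$. If $u\in C(\ol D)$ and $\M[u]\ge0$ in $D$ in the viscosity sense, then $u-V$ attains its maximum on $\partial D$. If instead $\M[u]\le0$, the same is true of $V-u$.
\end{lemma}

\begin{proof}
An interior maximum point of $u-V$ is a flat contact point of $u$ and $V+\max(u-V)$. If there is one, $u-V$ is constant by case (c). The second statement is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max} in case {\rm(b)}]
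We show that a given contact point is regular. Translate so that it is $0$ and $u_i(0)=0$. Let $\psi$ be $L$-Lipschitz, $L>0$, with $u_1\le\psi\le u_0$ near $0$. The functions $u_i^k(x):=k\,u_i(x/k)$ satisfy the viscosity inequalities for the operators $\M_k$ with coefficients $a(x/k,r/k,p)$ and $b(x/k,r/k,p)/k$. These converge locally uniformly on $\R^n\times\R\times\R^n$ to the coefficients of
$$
\M_\infty[u]:=\tr\bigl(a(0,0,Du)D^2u\bigr).
$$
Pass to a subsequence so that $k\psi(x/k)$ converges locally uniformly to an $L$-Lipschitz function $\Psi$, and put
$$
\bar u_0(x):=\liminf_{k\to\infty,\ y\to x}u_0^k(y),\qquad \bar u_1(x):=\limsup_{k\to\infty,\ y\to x}u_1^k(y).
$$
Then $\bar u_1\le\Psi\le\bar u_0$, and all three vanish at $0$. By the stability of viscosity inequalities \cite[\S6]{CIL}, $\M_\infty[\bar u_0]\le0\le\M_\infty[\bar u_1]$ at the points where these functions are finite.

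Since $\M_\infty$ does not depend on $(x,r)$, we can pass to Lipschitz envelopes:
$$
w_0(x):=\min_y\bigl(\bar u_0(x+y)+2L|y|\bigr),\qquad w_1(x):=\max_y\bigl(\bar u_1(x+y)-2L|y|\bigr).
$$
Comparison with $\Psi$ shows that the extrema are attained and that
$$
\bar u_1\le w_1\le\Psi\le w_0\le\bar u_0 .
$$
The $w_i$ are finite and $2L$-Lipschitz. If $\phi$ is a lower support function for $w_0$ at $x$ and $y$ gives the minimum, then $\phi(\cdot-y)-2L|y|$ is a lower support function for $\bar u_0$ at $x+y$. So $\M_\infty[w_0]\le0$, and likewise $\M_\infty[w_1]\ge0$.

Let $\hat a(p)$ be $C^1$ and positive definite, equal to $a(0,0,p)$ for $|p|\le2L$ and to $I$ for large $|p|$. Support functions of the $w_i$ have gradient at most $2L$ at the point of support, so the inequalities for the $w_i$ hold with $\hat a$ as well. There is $V\in C^2(B)\cap C(\ol B)$ with
$$
\tr\bigl(\hat a(DV)D^2V\bigr)=0\ \text{ in }B,\qquad V=\Psi\ \text{ on }\partial B
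$$
\cite[Theorem~15.18]{GT}; the growth conditions required there hold because the operator is the Laplacian for large $|p|$. Lemma~\ref{lem:compare} gives $w_1\le V\le w_0$. Hence $\bar u_1\le V\le\bar u_0$ and $V(0)=0$. By the definition of the $\bar u_i$, this means that $u_1^k\le V+o(1)$ and $u_0^k\ge V-o(1)$ uniformly on $\ol B$. So \eqref{eq:flatseq} holds with $p_0=DV(0)$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:local}, $0$ is a regular contact point of $u_0^k,u_1^k$ for large $k$, and therefore of $u_0,u_1$.
\end{proof}

\subsection{Sharpness of the Hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Moduli are sub-additive, so $\M[u]:=\Delta u-\omega_0(|u|)-\omega_1(|Du|)$ has moduli $(\omega_0,\omega_1)$. For $0<\e<1/2$ let $z_\e$ solve
\begin{equation}\label{eq:ode}
z''=\omega_0(|z|)+\omega_1(|z'|)
\end{equation}
with $z(0)=\e$ and $z'(0)=0$. The right side grows at most linearly, so $z_\e$ exists on $[0,\infty)$ and is bounded in $C^2$ on bounded intervals, uniformly in $\e$. It is convex and increasing. As $z_\e''\ge\e\omega_0(1)$, it reaches $2\e$ within time $(2/\omega_0(1))^{1/2}$.

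Let $P(t)$ be the value of $z_\e'$ when $z_\e=t$. Then $P$ is increasing and $PP'=\omega_0(t)+\omega_1(P)$. For $2\e<t\le1$, integration over $[t/2,t]$ gives
$$
P(t)^2\ge\frac{t\,\omega_0(t)}2,\qquad P(t)\ge\frac t2\,\frac{\omega_1(P(t))}{P(t)} .
$$
Since the ratios $\omega_i(t)/t$ are nonincreasing, either $P(t)\ge\sqrt t$ or $P(t)\ge t\kappa(\sqrt t)/4$. The time needed to go from $2\e$ to $1$ is therefore at most
$$
\int_0^1\Bigl(\frac1{\sqrt t}+\frac4{t\kappa(\sqrt t)}\Bigr)dt=2+8\int_0^1\frac{dt}{t\kappa(t)}<\infty .
$$
So $z_\e(T)\ge1$ for some $T$ independent of $\e$. A subsequential limit $z$ as $\e\to0$ solves \eqref{eq:ode}, with $z\ge0$, $z(0)=z'(0)=z''(0)=0$ and $z(T)\ge1$. Extend $z$ by zero to the negative axis and take $u_1=0$, $u_0(x)=z(x^1)$.
\end{proof}

\begin{example}\label{ex:vertical}
For $x\ne0$ both $x^{1/3}$ and $(2x)^{1/3}$ solve
$$
u''+9u(u')^3(1-u^2u')=0 .
$$
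Let $u_1:=x^{1/3}$ and $u_0:=\max\{x^{1/3},(2x)^{1/3}\}$. Neither has a support function of either kind at $0$, so both are continuous viscosity solutions on $\R$. They are ordered and agree exactly on $x\le0$. Thus Theorem~\ref{thm:max} is false if none of (a), (b), (c) is assumed.
\end{example}

\begin{example}\label{ex:c11}
Let $n\ge2$. The Calder\'on--Zygmund inequality fails in $L^\infty$, so there are $z_j\in C_c^\infty(B)$ with $|z_j|+|\Delta z_j|\le1/j$ and $\sup|D^2z_j|\ge j$. Let $\rho_j=2^{-j-2}$, $x_j=2^{-j}e_1$, and
$$
u(x):=\sum_j\rho_j^2\,z_j\bigl((x-x_j)/\rho_j\bigr).
$$
The supports are disjoint, $u$ is smooth away from $0$, $u=o(|x|^2)$, and $\Delta u$ extends to a continuous function $f$ with $f(0)=0$. Using $\pm\e|x|^2$ at the origin, we see that $u$ satisfies both $\Delta u-f\le0$ and $\Delta u-f\ge0$ in the sense of support functions. But $u$ is not $C^{1,1}$ near $0$.
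\end{example}

\section{Geometric Maximum Principles in Lorentzian and Riemannian Manifolds}\label{sec:geo}

Let $(M,g)$ be a smooth spacetime of dimension $n+1$. We use the sign conventions of~\cite{AGH}: the mean curvature of a $C^2$ spacelike hypersurface is $1/n$ times the divergence of its future unit normal. For a graph $t=u(x)$ in Minkowski space it is
$$
\mathcal H_0[u]=\frac1n\operatorname{div}\frac{Du}{\sqrt{1-|Du|^2}} .
$$
More generally, take any coordinates $(x,t)$ in which $\partial/\partial t$ is future timelike. The mean curvature of graphs $t=u(x)$ is then an elliptic operator on the open set of $(x,r,p)$ that represent spacelike hyperplanes. Its coefficients are smooth functions of $p$, the components of $g$ and their first derivatives (cf.\ \cite[\S3.1]{AGH}). In particular it is an Osgood operator.

As in~\cite{AGH}, a set $N\subset M$ is a {\bf $C^0$ spacelike hypersurface} if each of its points has a neighborhood $O$ in which $N\cap O$ is acausal and edgeless. A set $N'$ through $q\in N$ is {\bf locally to the future} of $N$ near $q$ if $N'\cap O\subset J^+(N,O)$ for some such neighborhood $O$ of $q$. ``Locally to the past'' is defined dually.

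\begin{definition}
A $C^0$ spacelike hypersurface $N$ has {\bf mean curvature $\le H_0$} (respectively {\bf $\ge H_0$}) {\bf in the viscosity sense} if, for every $q\in N$, every $C^2$ spacelike hypersurface through $q$ that is locally to the past (respectively future) of $N$ near $q$ has mean curvature $\le H_0$ (respectively $\ge H_0$) at $q$.
\end{definition}

These conditions follow from the corresponding inequalities in the sense of support hypersurfaces \cite[Definition~3.3]{AGH}, with no use of the bounds on normals and second fundamental forms imposed there.

\begin{thm}[Lorentzian Geometric Maximum Principle]\label{thm:lor}
Let $N_0$ and $N_1$ be $C^0$ spacelike hypersurfaces through $q$, with $N_0$ locally to the future of $N_1$ near $q$. Suppose that, in the viscosity sense, $N_0$ has mean curvature $\le H_0$ and $N_1$ has mean curvature $\ge H_0$. Then near $q$ they coincide and form a smooth spacelike hypersurface of mean curvature $H_0$.
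\end{thm}

Taking $N_0=N_1$ gives a counterpart, for viscosity solutions, of Bartnik's regularity theorem for variational solutions~\cite{Bartnik}.

\begin{cor}\label{cor:reg}
A $C^0$ spacelike hypersurface with mean curvature both $\le H_0$ and $\ge H_0$ in the viscosity sense is smooth and spacelike.\qed
\end{cor}

\begin{remark}
``Acausal'' cannot be weakened to ``achronal''. No spacelike hypersurface touches a smooth null hypersurface from one side, so a light cone minus its vertex and a tangent null plane would be a counterexample.

If the inequalities hold in the sense of spacelike support hypersurfaces, Theorem~\ref{thm:max}(a) applies directly in a coordinate chart. In that case $N_0=N_1$ near $q$ even if $g$ is only $C^1$, with first derivatives that have modulus of continuity $t\log^2(1/t)$.
\end{remark}

\subsection{Reduction to the Analytic Maximum Principle}
The difficulty is that an acausal hypersurface can be tangent to a null plane, and then an ordinary blow-up gives no information. We therefore combine the dilation with a boost, as in Penrose's plane wave limit~\cite{Penrose}. The boost is selected by a center of mass argument like that of Hersch~\cite{Hersch}.

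Identify $T_qM$ with Minkowski space $(\R^n\times\R,\langle\,,\rangle)$. For $\beta\in\ol B$ put $\lambda:=\sqrt{1-|\beta|^2}$ and
$$
A_\beta(x,t):=\Bigl(\lambda x+\frac{\beta\cdot x}{1+\lambda}\,\beta+t\beta,\ \ t+\beta\cdot x\Bigr).
$$
If $|\beta|<1$, then $L_\beta:=A_\beta/\lambda$ is the boost with velocity $\beta$. If $|\beta|=1$, then
\begin{equation}\label{eq:nullA}
A_\beta(x,t)=(t+\beta\cdot x)(\beta,1)
\end{equation}
is a multiple of a fixed null vector. The matrix $A_\beta$ is symmetric, with eigenvalues $1+|\beta|$, $1-|\beta|$ and $\lambda$ ($n-1$ times). As $1-|\beta|\le\lambda$, in Euclidean norms we have
\begin{equation}\label{eq:wedge}
|A_\beta X|\le2|X|,\qquad |A_\beta X\wedge A_\beta Y|\le2\lambda|X||Y| .
\end{equation}
For small $s>0$ define $\Phi_{s,\beta}(z):=\exp_q(sA_\beta z)$, and for $|\beta|<1$ let $g_{s,\beta}:=(s\lambda)^{-2}\Phi_{s,\beta}^*g$.

\begin{lemma}\label{lem:metric}
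As $s\to0$, $g_{s,\beta}$ converges to the Minkowski metric in $C^1$ on bounded sets, uniformly for $\beta\in B$.
\end{lemma}

\begin{proof}
Write $A=A_\beta$. For $\xi\in T_qM$ small, let $R_\xi$ be the $(0,4)$ curvature tensor at $\exp_q\xi$, carried to $q$ by radial parallel transport. We have $d\Phi_{s,\beta}|_z(X)=s\lambda J(1)$, where $J$ is the Jacobi field along $\tau\mapsto\exp_q(\tau sAz)$ with $J(0)=0$ and $J'(0)=L_\beta X$. Transport $J$ to $q$ and write it as $L_\beta Y$. Since $L_\beta$ is an isometry,
$$
g_{s,\beta}|_z(X,X)=\langle Y(1),Y(1)\rangle,\qquad Y(0)=0,\quad Y'(0)=X,
$$
and the Jacobi equation reads
$$
\langle Y'',Z\rangle=-s^2\lambda^{-2}R_{\tau sAz}(AY,Az,Az,AZ)\quad\text{for all }Z.
$$
The tensor $R_\xi$ and its $\xi$-derivatives are bounded, and they are skew in the first and in the last pair of arguments. By \eqref{eq:wedge}, the coefficient matrix of this linear equation for $Y$, and its first $z$-derivatives, are $O(s^2)$ for bounded $z$, uniformly in $\beta$. Hence the linear map $X\mapsto Y(1)$ is $I+O(s^2)$ in $C^1$ as a function of $z$.
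\end{proof}

Now let $N_0,N_1$ be as in Theorem~\ref{thm:lor}. Fix $R\ge1$ and consider the cylinder $\ol B(0,R)\times[-2R,2R]$. By \eqref{eq:wedge} its image under $\Phi_{s,\beta}$ shrinks to $q$ as $s\to0$, uniformly for $\beta\in\ol B$. Let $s$ be small and $|\beta|<1$. By Lemma~\ref{lem:metric}, each vertical segment of the cylinder is mapped to a timelike curve from the chronological past of $q$ to its chronological future. This curve meets $N_i$ because $q$ is not an edge point, and only once by acausality. So in the cylinder $\Phi_{s,\beta}^{-1}(N_i)$ is the graph of a function $u_i^{s,\beta}$ on $\ol B(0,R)$, and
$$
u_1^{s,\beta}\le u_0^{s,\beta},\qquad u_i^{s,\beta}(0)=0 .
$$
No chord of either graph is timelike for $g_{s,\beta}$. The Lipschitz constants are therefore at most $1+o(1)$ as $s\to0$, uniformly in $\beta$.

\begin{lemma}\label{lem:balance}
For every small $s$ there is $\beta\in B$ with $\int_Bu_1^{s,\beta}(x)\,x\,dx=0$.
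\end{lemma}

\begin{proof}
If $|\beta|=1$, then by \eqref{eq:nullA} the point $\Phi_{s,\beta}(x,t)$ lies on a short null geodesic through $q$. By acausality it is in $N_1$ exactly when $t=-\beta\cdot x$. Thus for every $(\beta,x)\in\ol B\times\ol B$ there is exactly one $t=u_1^{s,\beta}(x)\in[-2,2]$ with $\Phi_{s,\beta}(x,t)\in N_1$. Being edgeless, $N_1$ is closed near $q$. So this function of $(\beta,x)$ has compact graph and is continuous. The map
$$
\ol B\ni\beta\longmapsto\int_Bu_1^{s,\beta}(x)\,x\,dx\in\R^n
$$
is therefore continuous, and on $\partial B$ it is a fixed negative multiple of $\beta$. By Brouwer's theorem it has a zero in $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lor}}
We use the following results of Bartnik and Simon \cite[Proposition~1.1, Lemma~1.2, Theorem~4.1, Corollary~4.2]{BS}. Let $D\subset\R^n$ be a ball and $\psi$ a $1$-Lipschitz function on $\partial D$. Among $1$-Lipschitz functions on $\ol D$ with boundary values $\psi$ there is a unique maximizer $V_\psi$ of $\int_D\sqrt{1-|DV|^2}$, and
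$$
\sup_D|V_\psi-V_{\psi'}|\le\sup_{\partial D}|\psi-\psi'| .
$$
Call a chord $[x,y]$ of $D$ {\bf null} if $x\ne y$ and $|\psi(x)-\psi(y)|=|x-y|$. Near any point of $D$ that lies on no null chord, $V_\psi$ is smooth, $|DV_\psi|<1$ and $\mathcal H_0[V_\psi]=0$.

Take $s_k\to0$, let $\beta_k$ be given by Lemma~\ref{lem:balance}, and write $u_i^k:=u_i^{s_k,\beta_k}$. Let $\M_k$ be the mean curvature operator of $g_{s_k,\beta_k}$ minus the constant $s_k\lambda_kH_0$, where $\lambda_k=\sqrt{1-|\beta_k|^2}$. Then $\M_k[u_0^k]\le0\le\M_k[u_1^k]$ in the viscosity sense. By Lemma~\ref{lem:metric} the coefficients of $\M_k$ converge to those of $\mathcal H_0$, locally uniformly on $\{|p|<1\}$. Along a subsequence, $u_i^k$ converges locally uniformly on $\R^n$ to a $1$-Lipschitz function $\bar u_i$. The limits satisfy
$$
\bar u_1\le\bar u_0,\qquad \bar u_i(0)=0,\qquad \int_B\bar u_1(x)\,x\,dx=0,
$$
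and by stability $\mathcal H_0[\bar u_0]\le0\le\mathcal H_0[\bar u_1]$ in the viscosity sense, with $U=\{|p|<1\}$.

We claim there is an $R$ such that $|\bar u_1(Re)-\bar u_1(-Re)|<2R$ for all unit vectors $e$. If not, for every $R$ there is a unit vector $e_R$ with $\bar u_1(te_R)=t$ for $|t|\le R$. A limit point $e$ of the $e_R$ as $R\to\infty$ has $\bar u_1(te)=t$ for all $t$. Then
$$
t-|x-te|\le\bar u_1(x)\le-t+|x+te|,
$$
and letting $t\to\infty$ gives $\bar u_1(x)=e\cdot x$. This contradicts $\int_B\bar u_1\,x\,dx=0$.

Fix such an $R$ and let $D=B(0,R)$. For $0<\tau\le1$ let $V_\tau$ be the maximizer with boundary values $\tau\bar u_1$. If $\tau<1$ there are no null chords, so Lemma~\ref{lem:compare} applies to $V_\tau$ and gives
$$
\bar u_1-(1-\tau)R\le V_\tau\le\bar u_0+(1-\tau)R\quad\text{in }D.
$$
Letting $\tau\to1$ we get $\bar u_1\le V_1\le\bar u_0$, and so $V_1(0)=0$. By the choice of $R$ no null chord for $V_1$ passes through $0$. Hence $V_1$ is smooth near $0$, and $p_0:=DV_1(0)$ has $|p_0|<1$.

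Since $u_1^k\le V_1+o(1)$ and $u_0^k\ge V_1-o(1)$ uniformly on $D$, condition \eqref{eq:flatseq} holds. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:local}, for large $k$ the functions $u_0^k$ and $u_1^k$ agree near $0$ and are admissible there, so their graph is spacelike. It is smooth by Theorem~\ref{thm:max}(c). For one such $k$, the map $\Phi_{s_k,\beta_k}$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of $q$, and it carries this graph to both $N_0$ and $N_1$. This proves the theorem.\qed

\subsection{The Riemannian Case}
Let $g$ be a smooth Riemannian metric on $\Omega\times I$, where $\Omega\subseteq\R^n$ is open and connected and $I$ is an open interval. Let $\mathcal H[u]$ be the mean curvature of the graph of $u$, with the sign that makes $\mathcal H$ elliptic. Its coefficients are smooth on $\Omega\times I\times\R^n$, so Theorem~\ref{thm:max}(b) gives the following.

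\begin{thm}[Riemannian Geometric Maximum Principle]\label{thm:riem}
Let $u_0,u_1:\Omega\to I$ be lower and upper semi-continuous respectively, with $\mathcal H[u_0]\le H_0\le\mathcal H[u_1]$ in the viscosity sense. Suppose $u_1\le\psi\le u_0$ for some locally Lipschitz $\psi$, and $u_1=u_0$ at some point. Then $u_0\equiv u_1$, and the graph is a smooth hypersurface of mean curvature $H_0$.\qed
\end{thm}

This contains \cite[Theorem~3.10]{AGH}, where both functions are Lipschitz, the inequalities hold in the stronger sense of contact hypersurfaces, and a one-sided Hessian bound is assumed.

\end{document}
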